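\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dlog}{d\mathrm{log}\,}

\title{The Associahedron Form in Ten-dimensional\\ Super Yang-Mills Theory at All Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damgaard, Ferro, \L ukowski and Moerman found that the momentum amplituhedron forms, stripped of little group scaling and summed over helicity sectors, give the associahedron form. We show that this is the massless, four-dimensional, tree-level case of an identity which holds in ten-dimensional super Yang-Mills theory for any number of particles, any number of loops and any colour structure. We filter the on-shell states by five anticommuting supercharges and compute the leading term of the superamplitude. In light-cone gauge it is given, graph by graph, by the wedge product of the $d\mathrm{log}$'s of the propagators. At tree level we obtain the associahedron form, including its massive version on the Coulomb branch. At $L$ loops the planar leading term is a Berezin integral of the scattering form of $\mathrm{tr}\,\phi^3$ theory, and it is non-zero precisely for $n\geq 2L+3$ particles. The numerators are local and obey colour-kinematics duality at all loop orders. Reduction to four dimensions yields both of the originally conjectured relations for all $n$.
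\end{abstract}

\section{Introduction}

Some scattering amplitudes are most simply described as differential forms on kinematic space. In $\mathcal N=4$ super Yang-Mills theory (sYM) one replaces the Grassmann variables of non-chiral superspace by differentials of helicity spinors \cite{HZ}. The tree amplitude in the helicity sector $k$ then becomes the canonical form $\Omega_{n,k}$ of the momentum amplituhedron \cite{DFLP}. In bi-adjoint $\phi^3$ theory one attaches to each planar cubic tree the wedge product of the $d\mathrm{log}$'s of its propagators. The sum $\tilde\omega_n$ of these terms gives the canonical form of the kinematic associahedron \cite{ABHY}.

Damgaard, Ferro, \L ukowski and Moerman \cite{DFLM} discovered a relation between the two. They removed the little group dependence of $\Omega_{n,k}$ to obtain reduced forms $\omega_{n,k}$, and found that for massless four-dimensional momenta
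\begin{equation}\label{DFLM}
\sum_{k=2}^{n-2}\omega_{n,k}=\tilde\omega_n\,.
\end{equation}
They verified this for $n\leq 7$ and conjectured it in general, together with a companion relation on the Gram determinant surface. Later work traced \eqref{DFLM} to the scattering equations \cite{HKZ,LMS}. Each $\Omega_{n,k}$ is a push-forward over the solutions in one sector, and the sum over sectors restores the push-forward formula for $\tilde\omega_n$. That explanation is tied to massless four-dimensional trees, and analogues in other dimensions are discussed in \cite{Moerman}. We are not aware of a version for massive or ten-dimensional sYM amplitudes, or for loops.

In this paper we derive such a version. We split a ten-dimensional momentum into two five-component halves, $p=(u,v)$ with $p^2=u\cdot v$. The splitting selects five anticommuting supercharges, and every superamplitude can be written as a polynomial in the corresponding odd variables $\psi_i$. We show that the planar $L$-loop integrand begins with
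\begin{equation}\label{intro}
\mathcal I_n^{(L)}=\frac{1}{L!}\int\prod_{l=1}^L d^5\psi_l\;\delta^5\Big(\sum_{i=1}^n\psi_i\Big)\;\tilde\omega_n^{(L)}\Big|_{du=0,\;dv=\psi}+\text{terms of higher degree in }\psi\,,
\end{equation}
where $\tilde\omega^{(L)}_n$ is the $L$-loop scattering form of $\mathrm{tr}\,\phi^3$ theory and $\tilde\omega_n^{(0)}=\tilde\omega_n$. The identity holds for each Feynman graph separately, planar or not. For massless four-dimensional momenta, four of the supercharges become the differentials $dp_\mu$ and the fifth becomes contraction with the little group generator. In this way \eqref{intro} at $L=0$ reduces to \eqref{DFLM}.

Several ingredients are known. The holomorphic twist of ten-dimensional sYM is holomorphic Chern-Simons theory \cite{Baulieu,ESW}, and Berkovits \cite{Berkovits} identified the states of the latter with the sYM states whose momenta have $v=0$. Our evaluation of the vertices at $v=0$ is a version of that identification. The resulting Feynman rules are of the type introduced by Axelrod and Singer \cite{AS}. Their colour-kinematics duality was shown for three-dimensional Chern-Simons theory in \cite{BJ}, and the underlying identity for wedge products of Mandelstam variables is in \cite{ABHY}. The purely gluonic tree-level components of \eqref{intro} are governed by the cubic interaction studied in \cite{CS,CRSW,BGJ}, and our scaling argument is related to the dimensional analysis in \cite{BGJ}. What we add is that these rules compute a well-defined part of the physical superamplitude for \emph{arbitrary} momenta and at every loop order, and that this part is the scattering form.

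In section \ref{sec:def} we collect the definitions. Section \ref{sec:rel} states the results, and section \ref{sec:ex} illustrates them and determines when the leading term is non-zero. The derivation is given in section \ref{sec:der}. We end with conclusions and an appendix on the action of the supercharges.

\section{Definitions}\label{sec:def}

\subsection{Momentum Amplituhedron Forms}

We need one property of the forms $\Omega_{n,k}$, which is also the starting point of \cite{DFLM}. Under $(\eta,\tilde\eta)\to(d\lambda,d\tilde\lambda)$, the colour-ordered tree superamplitude becomes the $2n$-form \cite{HZ,DFLP}
\begin{equation}\label{ampform}
A_n=\delta^4\Big(\sum_i dp_i\Big)\wedge\sum_k\pm\,\Omega_{n,k}\,,\qquad p_i=\lambda_i\tilde\lambda_i\,.
\end{equation}
The sign of each $\Omega_{n,k}$ is a choice of orientation. The reduced form of \cite{DFLM} is the coefficient of the term of highest degree in the differentials of the little group parameters. Equivalently,
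\begin{equation}\label{reduced}
\omega_{n,k}=\pm\,\iota_{V_1}\cdots\iota_{V_{n-1}}\Omega_{n,k}\,,\qquad V_i=\lambda_i\cdot\frac{\partial}{\partial\lambda_i}-\tilde\lambda_i\cdot\frac{\partial}{\partial\tilde\lambda_i}\,.
\end{equation}
The explicit three- and four-point forms in \cite{DFLM} give
\begin{equation}\label{low}
\omega_{3,1}=\pm1\,,\qquad\omega_{3,2}=\pm1\,,\qquad\omega_{4,2}=\pm\,\dlog\frac{s_{1,2}}{s_{2,3}}\,,
\end{equation}
where the first two live on the two branches of three-point kinematics.

\subsection{Scattering Forms}

Let $x_1,\ldots,x_n$ be dual points, with $p_i=x_{i+1}-x_i$. Add one further point for each of $L$ loops and put $X_{A,B}=(x_A-x_B)^2$. Planar cubic graphs are dual to triangulations $T$ of an $n$-gon with $L$ labelled interior points \cite{AFSPT}. We define
\begin{equation}\label{scatt}
\tilde\omega_n^{(L)}=\sum_T\sign(T)\bigwedge_{(A,B)\in T}\dlog X_{A,B}\,,
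\end{equation}
where the product runs over the $n-3+3L$ internal edges. The signs obey the mutation rule of \cite{ABHY}: if one edge is flipped, and the new edge takes its place in the wedge product, the sign is reversed. Since all triangulations are connected by flips \cite{Hatcher}, this fixes the signs up to a common factor.

We omit from the sum all triangulations with an edge joining a point to itself, or with two edges joining the same pair of points. These describe tadpoles, self-energies on external legs, and graphs whose wedge product vanishes. For $L=0$ we recover $\tilde\omega_n$, and the case $L=1$ is related to the halohedron \cite{Salvatori}.

\subsection{Ten-dimensional States and their Levels}

We work with complex momenta. Let $W=\mathbb C^5$ and write
\begin{equation}
p=(u,v)\in W\oplus W^*\,,\qquad p\cdot p'=\tfrac12(u\cdot v'+u'\cdot v)\,.
\end{equation}
Spinors are elements of the exterior algebra $\Lambda W^*$, on which $\slashed p=\iota_u+v\wedge$. We fix a top form $\vol$, and $\int\alpha$ denotes the coefficient of $\vol$ in $\alpha$. Chiral spinors are even forms, $\chi=\chi_0+\chi_2+\chi_4$.

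For $p^2=0$, the space $M_p$ of one-particle states of ten-dimensional sYM \cite{BSS} has two parts. There are eight gluons $\varepsilon=(b,a)\in W\oplus W^*$ with $\varepsilon\cdot p=0$, taken modulo $p$, and eight gauginos with $\slashed p\chi=0$. The supersymmetry parameter is also a chiral spinor. For $\xi\in W$ we denote by $\Psi_\xi$ the supercharge with parameter $\iota_\xi\vol$. These five supercharges anticommute with each other.

Assume $u\neq0$. Choose a reference $w\in W^*$ with $w\cdot u\neq 0$, and put $\hat w=w/(w\cdot u)$. The following states span $M_p$. To each we assign a \emph{level} $j$ and a \emph{symbol} $\alpha\in\Lambda^ju^\perp$, where $u^\perp\subset W^*$ is the annihilator of $u$:
\begin{equation}\label{table}
\begin{array}{c|l|l|l}
j&\text{state}&\text{parameter}&\text{symbol}\\\hline
0&\chi=c\,\iota_u\vol&c\text{ a scalar}&c\\
1&\varepsilon=(0,a)&a\in u^\perp&a\\
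2&\chi=(1-\hat w\wedge v)\wedge\beta&\beta\in\Lambda^2u^\perp&\beta\\
3&\varepsilon=(b,-(b\cdot v)\hat w)&b\in W,\ w\cdot b=0&\iota_u\iota_b\vol\\
4&\chi=c\,(1-\hat w\wedge v)&c\text{ a scalar}&c\,\iota_u\vol
\end{array}
\end{equation}
The multiplicities are $1,4,6,4,1$. Gaugino wavefunctions and supersymmetry parameters carry anticommuting coefficients, so every symbol is odd overall.

We show in appendix \ref{app} that, after multiplying the symbols at each level by a constant independent of $p$,
\begin{equation}\label{lower}
\Psi_\xi:\quad\alpha\;\longmapsto\;\iota_\xi\alpha+\text{states of lower level}\,,
\end{equation}
and that the additional terms are absent when $v=0$. The states of level at most $j$ are therefore exactly those annihilated by every product of $j+1$ of the supercharges. This filtration does not depend on $w$.

\section{Relations between Amplitudes and Scattering Forms}\label{sec:rel}

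\paragraph{Feynman graphs.}
We use the light-cone gauge $\rho\cdot A=0$ with $\rho=(0,w)$, in which there are no ghosts \cite{Leibbrandt}. Let $\Gamma$ be a connected graph with $n\geq3$ legs and $L$ loops. It need not be planar, but it has no tadpoles and no self-energies on external legs. Apart from its colour and symmetry factors it contributes
\begin{equation}
\frac{N_\Gamma}{\prod_eX_e}\,,\qquad X_e=u_e\cdot v_e\,,
\end{equation}
to the integrand. Here $e$ runs over internal lines, and $N_\Gamma$ is summed over all ways of assigning gluons and gauginos to them.

Introduce odd $W^*$-valued variables $\psi_i$ for the external momenta and $\psi_l$ for the loop momenta. Let $\psi_e$ be the same linear combination of them as $v_e$ is of the $v_i$ and $v_l$. Thus $u_e\cdot\psi_e$ is the differential $dX_e$ at $du=0$, $dv=\psi$. For a cubic graph we define
\begin{equation}\label{P}
P_\Gamma=\sign(\Gamma)\int\prod_{l=1}^Ld^5\psi_l\;\delta^5\Big(\sum_i\psi_i\Big)\prod_e(u_e\cdot\psi_e)\,,
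\end{equation}
with a sign specified in section \ref{sec:signs}. This is a polynomial in the $\psi_i$ of degree
\begin{equation}
J_0=5+(n-3+3L)-5L=n+2-2L\,.
\end{equation}
We evaluate it on symbols by letting $\xi\cdot\psi_i$ act as $\iota_\xi$ on $\alpha_i$.

Our main result is the following. Take external states from \eqref{table}, with symbols $\alpha_i$ and total level $J=\sum_ij_i$. Then, for arbitrary external and loop momenta,
\begin{equation}\label{main}
N_\Gamma=\begin{cases}
0&\text{if }J<J_0\,,\\
0&\text{if }J=J_0\text{ and }\Gamma\text{ has a quartic vertex}\,,\\
P_\Gamma(\alpha_1,\ldots,\alpha_n)&\text{if }J=J_0\text{ and }\Gamma\text{ is cubic}\,.
\end{cases}
\end{equation}
Numerical constants have been absorbed into the coupling and the overall normalization of the symbols. The right-hand side is polynomial in the momenta and does not involve the gauge vector.

\paragraph{Superamplitudes.}
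Let $f$ be a linear function on $M_p$ which equals one on the level-zero state with symbol $1$. By \eqref{lower}, the function $f\circ\Psi_{\xi_1}\cdots\Psi_{\xi_j}$ vanishes on states of level below $j$. On level $j$ it is the contraction of the symbol with $\xi_1,\ldots,\xi_j$. Such functions span $M_p^*$, and $\Psi_u$ acts as zero.

A superamplitude can therefore be written as a polynomial in the $\psi_i$, modulo $u_i\cdot\psi_i=0$, applied to $f_1\cdots f_n$. Here $\xi\cdot\psi_i$ stands for $\Psi_\xi$ acting on particle $i$. Equation \eqref{main} says that this polynomial has no terms of degree below $J_0$, and it gives the term of degree $J_0$. We call this the \emph{leading term}. It does not depend on the choice of $f$.

For planar graphs $\sign(\Gamma)$ obeys the mutation rule. Summing \eqref{main} over planar graphs and averaging over the labelling of the loops gives \eqref{intro}, for one of the two overall signs in \eqref{scatt}.

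\paragraph{Colour-kinematics duality.}
The numerators $P_\Gamma$ are antisymmetric at each vertex and satisfy the Jacobi identity on each internal line, with all loop momenta off shell. The leading term is thus in colour-dual form \cite{BCJ} at every multiplicity and loop order.

\paragraph{Five dimensions and the Coulomb branch.}
Use a non-degenerate metric to identify $W^*$ with $W$, and restrict to $u=v=p$. This gives five-dimensional maximal sYM. Writing $\psi_i=dp_i$, the relation $u_i\cdot\psi_i=0$ is the differential of the mass-shell condition, and $u_e\cdot\psi_e=\frac12dX_e$. The tree superamplitude becomes a differential form on five-dimensional massless kinematic space, and
\begin{equation}\label{five}
A_n=2^{3-n}\,\delta^5\Big(\sum_idp_i\Big)\wedge\tilde\omega_n+\text{forms of higher degree}\,.
\end{equation}
Reading the fifth component of the momenta as a mass, this is a statement about the Coulomb branch of $\mathcal N=4$ sYM \cite{AHPS}. The planar variables are then $X_{i,j}=(x_i-x_j)^2-(m_i-m_j)^2$, where the $m_i$ are scalar expectation values, and $d$ acts on the $m_i$ as well. Expectation values in all six directions are covered by \eqref{main}.

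\paragraph{Four dimensions.}
When the fifth components vanish, the leading term at tree level gives \eqref{DFLM} for all $n$, for a suitable orientation of each momentum amplituhedron. We also obtain the companion relation of \cite{DFLM}. Let $\nu_{n,k}$ and $\nu_n$ be the push-forwards of $\omega_{n,k}$ and $\tilde\omega_n$ to a set of $3n-10$ independent Mandelstam variables. Then
\begin{equation}\label{nu}
\sum_{k=2}^{n-2}\nu_{n,k}=2\,\nu_n\qquad\text{for all }n\geq5\,.
\end{equation}

\section{Examples}\label{sec:ex}

\subsection{Four-point Tree Amplitudes}

Here $J_0=6$, and the leading term is $\delta^5(\sum_i\psi_i)\,\dlog(X_{1,3}/X_{2,4})$ up to sign. Evaluated on symbols it reads
\begin{equation}\label{four}
A_4=\int\left[\frac{\iota_{u_1+u_2}(\alpha_1\alpha_2)\,\alpha_3}{X_{1,3}}+\frac{\alpha_1\,\iota_{u_2+u_3}(\alpha_2\alpha_3)}{X_{2,4}}\right]\alpha_4\,,
\end{equation}
where wedge signs are omitted. For gluons of level one,
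\begin{equation}
\iota_{u_1+u_2}(a_1a_2)=(a_1\cdot u_2)\,a_2-(a_2\cdot u_1)\,a_1\,.
\end{equation}
This is the numerator of the two-gluon Yang-Mills current when $\varepsilon_1\cdot\varepsilon_2=0$, as in \cite{CRSW}. Formula \eqref{four} also covers all other choices of gluons and gauginos with total level six.

\subsection{Five-point One-loop Amplitudes}

Consider a subgraph with $n'$ legs and $L'\geq1$ loops. It supplies $n'-3+3L'$ factors in \eqref{P} to saturate $5L'$ odd integrations. Hence $P_\Gamma=0$ unless every such subgraph has
\begin{equation}\label{power}
n'\geq2L'+3\,.
\end{equation}
In particular, bubbles, triangles and boxes never contribute to the leading term.

For $n=5$ and $L=1$ only the pentagon is left, and $J_0=5$. For five gluons of level one and loop momentum $(u_\ell,v_\ell)$ we find
\begin{equation}
N_{\text{pentagon}}=\pm\det(a_1,\ldots,a_5)\,\det(u_\ell,u_1,u_2,u_3,u_4)\,.
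\end{equation}
On the Coulomb branch, take massless four-dimensional external momenta and a multiplet of mass $m$ in the loop, so that $u_\ell=v_\ell=(\ell,im)$. The second determinant becomes $\pm im\,\epsilon(p_1,p_2,p_3,p_4)$, which does not depend on $\ell$. This component of the amplitude is therefore a non-zero multiple of the finite scalar pentagon integral with internal mass $m$.

\subsection{Beyond One Loop}

We now show that for generic ten-dimensional momenta the leading term in \eqref{intro} is non-zero if and only if $n\geq2L+3$. Necessity is \eqref{power} applied to the whole graph. For sufficiency with $L\geq1$, write the dual points as $x_A=(y_A,z_A)$. Then
\begin{equation}\label{linear}
X_{A,B}=(y_A-y_B)\cdot(z_A-z_B)
\end{equation}
is a linear form in $z$, and the factor $u_e\cdot\psi_e$ is the same linear form evaluated on $dz$.

Take the sides of the polygon, the internal edges of a triangulation $T$ occurring in \eqref{scatt}, and any one further pair $(A,B)$. The corresponding forms \eqref{linear} are linearly independent for generic $y$. To see this, consider the edges occurring in a linear relation. They form a graph which is planar up to one edge, so some vertex $A$ has at most five neighbours $B$. The vectors $y_A-y_B\in\mathbb C^5$ are then independent, and the coefficient of $z_A$ in the relation cannot vanish.

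This has two consequences. First, the product in \eqref{P} is non-zero, and its Berezin integral is non-zero if the factors have rank $5L$ in the loop variables. This holds whenever the interior points can be ordered so that each is joined to at least five boundary or earlier points. Second, there are momenta at which the propagators of $T$ vanish and no others do. Since $T$ is determined by its edges, its term cannot cancel against other graphs.

It remains to find one suitable graph. For $L=1$ take the one-loop $n$-gon. For $L\geq2$ take a ladder with four legs attached to the first loop, two to each intermediate loop, and at least three to the last. Each loop then borders at least five external regions or earlier loops, and $n$ can take any value from $2L+3$ upwards.

\section{Derivation of the Relations}\label{sec:der}

A scaling argument shows that the leading numerators do not depend on $v$. We can then evaluate them at $v=0$, where all lines are on shell.

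\subsection{Scaling}\label{sec:scaling}

Fix all the $u$'s. The external $v_i$ obey only the linear conditions $u_i\cdot v_i=0$ and $\sum_iv_i=0$, and the loop variables $v_l$ are free. Together they range over a vector space. The numerators of the gluon and gaugino propagators are
\begin{equation}\label{props}
\eta^{MN}-\frac{p^M\rho^N+\rho^Mp^N}{\rho\cdot p}\qquad\text{and}\qquad\slashed p\,,
\end{equation}
and $\rho\cdot p=\frac12w\cdot u$ does not involve $v$. The vertices and the wavefunctions \eqref{table} are also polynomial in $v$. Hence $N_\Gamma$ is a polynomial on this vector space.

Consider the Lorentz transformation $(u,v)\to(t^{-1}u,tv)$, which acts on spinors as $\chi_r\to t^{r-5/2}\chi_r$. It only rescales $\rho$, so it is a symmetry of each graph. Combine it with the dilatation $p\to tp$, $\chi\to t^{1/2}\chi$, which multiplies the integrand by $t^{4-n-4L}$. The combined map is
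\begin{equation}\label{scale}
(u,v)\to(u,t^2v)\,,\qquad(b,a)\to(t^{-1}b,ta)\,,\qquad\chi_r\to t^{r-2}\chi_r\,.
\end{equation}
By inspection of \eqref{table}, it sends a state of level $j$ at $v$ to $t^{2-j}$ times the state with the same symbol at $t^2v$.

A graph with $n_4$ quartic vertices has $n-3+3L-n_4$ propagators, and each $X_e$ scales by $t^2$. At fixed symbols we therefore have
\begin{equation}
t^{2n-J}N_\Gamma(u,t^2v)=t^{4-n-4L}\;t^{2(n-3+3L-n_4)}\,N_\Gamma(u,v)\,,
\end{equation}
that is,
\begin{equation}\label{degree}
N_\Gamma(u,t^2v)=t^{J-J_0-2n_4}\,N_\Gamma(u,v)\,.
\end{equation}
A polynomial of negative degree vanishes, which proves the first two cases of \eqref{main}. In the third case the degree is zero, so $N_\Gamma(u,v)=N_\Gamma(u,0)$.

\subsection{Evaluation at \texorpdfstring{$v=0$}{v=0}}

At $v=0$ every internal momentum is null, and the numerators \eqref{props} become sums over physical states. Thus $N_\Gamma(u,0)$ is obtained by placing the on-shell three-point amplitude $A_3$ at each vertex and contracting along each line with the inverse of the pairing $\langle\,,\rangle$ between $M_p$ and $M_{-p}$. Both $A_3$ and the pairing are invariant under supersymmetry. We take the $u$'s generic, since the final formula extends by continuity.

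At $v=0$ the symbol identifies $M_p$ with $\Lambda u^\perp$, and $\Psi_\xi$ with $\iota_\xi$. We claim that, up to non-zero constants,
\begin{equation}\label{rules}
\langle\alpha,\alpha'\rangle=\int\hat w\,\alpha\,\alpha'\,,\qquad A_3(\alpha_1,\alpha_2,\alpha_3)=\int\alpha_1\alpha_2\alpha_3\,,
\end{equation}
where $\hat w$ refers to the momentum of $\alpha$.

By \eqref{degree} with $n=3$ and $L=0$, the amplitude $A_3$ at $v=0$ is non-zero only at total level five. The pairing is invariant under \eqref{scale}, so it is non-zero only at total level four. Regard both as polynomials in the $\psi_i$ modulo $u_i\cdot\psi_i$. Supersymmetry says that they are annihilated by multiplication with the components of $\sum_i\psi_i$. For $A_3$ the five components are linearly independent, because the $u_i$ are not all parallel. For the pairing exactly four are independent. An element of an exterior algebra which is annihilated by $r$ independent generators is divisible by their product. Hence $A_3$ and the pairing are each determined up to a factor depending on the $u$'s.

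The right-hand sides of \eqref{rules} have the correct degrees and are invariant as well. For the second this follows from $\int\iota_\xi(\,\cdot\,)=0$. For the first one also uses $\int\alpha\alpha'=0$, which holds because $u^\perp$ is four-dimensional.

To find the two factors it is enough to look at gluons. For $\varepsilon=(0,a)$ at $u$ and $\varepsilon'=(b,0)$ at $-u$,
\begin{equation}
\varepsilon\cdot\varepsilon'=\tfrac12\,a\cdot b=\tfrac12\int\hat w\,a\;\iota_{-u}\iota_b\vol\,.
\end{equation}
For $\varepsilon_1=(0,a_1)$, $\varepsilon_2=(0,a_2)$ and $\varepsilon_3=(b,0)$,
\begin{align}
(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot p_1)+\text{cyclic}
&=\tfrac14\big[(a_1\cdot b)(a_2\cdot u_3)-(a_2\cdot b)(a_1\cdot u_3)\big]\nonumber\\
&=\tfrac14\int a_1a_2\;\iota_{u_3}\iota_b\vol\,.
\end{align}
Both factors are therefore constants, which proves \eqref{rules}. We absorb them into the normalization of the symbols and the coupling.

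Next we invert the pairing. Let $Y\in\Lambda W^*$ and $\iota_u\alpha=0$. Expanding $\int\iota_u(\hat w\,Y\alpha)=0$ gives
\begin{equation}
\int Y\alpha=\int\hat w\,(\iota_uY)\,\alpha=\langle\iota_uY,\alpha\rangle\,.
\end{equation}
So the state which leaves a vertex with incoming states $\alpha_1,\alpha_2$ is $\iota_{u_1+u_2}(\alpha_1\alpha_2)$. Equivalently, we may let all of $\Lambda W^*$ run along each line, with the pairing $\int\alpha\alpha'$, provided that we insert $\iota_{u_e}$ on it.

Now regard forms as functions of five odd coordinates $\theta$ and expand them in the plane waves $e^{\psi\cdot\theta}$. Up to signs, each vertex gives $\delta^5(\psi+\psi'+\psi'')$ and each internal line gives $\int d^5\psi_e\,(u_e\cdot\psi_e)$. The delta functions impose on the $\psi_e$ the same linear conditions that momentum conservation imposes on the $v_e$. They leave one overall delta function and $L$ integrations. The result is \eqref{P}, which completes the proof of \eqref{main}.

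\subsection{Signs and Jacobi Identities}\label{sec:signs}

We define $\sign(\Gamma)$ as the sign produced by the last step. It comes only from reordering odd quantities, so it is defined for any cubic graph with cyclically ordered vertices, whether or not $P_\Gamma$ vanishes. Since symbols are odd, the vertex in \eqref{rules} is totally antisymmetric.

Graphs related by a flip or by a Jacobi identity differ only in a four-point subgraph, with incoming forms $\alpha_1,\ldots,\alpha_4$. Put $B_{ij}=(u_i+u_j)\cdot(\psi_i+\psi_j)$, and regard it as an odd operator acting on the factors of $\alpha_1\alpha_2\alpha_3\alpha_4$. The two planar channels are
\begin{equation}
\iota_{u_1+u_2}(\alpha_1\alpha_2)\,\alpha_3\alpha_4=B_{12}\,(\alpha_1\alpha_2\alpha_3\alpha_4)\,,\qquad
\alpha_1\,\iota_{u_2+u_3}(\alpha_2\alpha_3)\,\alpha_4=-B_{23}\,(\alpha_1\alpha_2\alpha_3\alpha_4)\,.
\end{equation}
The minus sign arises from moving an odd operator past $\alpha_1$. This is the mutation rule.

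For the Jacobi identity we sum the first expression over cyclic permutations of $1,2,3$. These leave $\alpha_1\alpha_2\alpha_3$ unchanged, so we obtain
\begin{equation}
B_{12}+B_{23}+B_{31}=\sum_{i=1}^4u_i\cdot\psi_i\,,
\end{equation}
where we used $\sum_iu_i=\sum_i\psi_i=0$. If line $i$ is external then $u_i\cdot\psi_i=0$. If it is internal then \eqref{P} already contains the factor $u_i\cdot\psi_i$, whose square vanishes. In either case the sum is zero.

\subsection{Reduction to Four Dimensions}

\paragraph{The supercharges.}
Write $W=\mathbb C^4\oplus\mathbb C$ and take $u=v=(p,0)$. The subgroup $SO(4)\subset SL(W)$ acts on these momenta as the Lorentz group, and on the six transverse directions as $\mathbf4+\mathbf1+\mathbf1$. This is the twisted Lorentz group of \cite{Marcus}, under which the variables $\eta,\tilde\eta$ of non-chiral superspace transform like $\lambda,\tilde\lambda$. The space $M_p^*$ is the exterior algebra on $\eta=d\lambda$ and $\tilde\eta=d\tilde\lambda$, and the sixteen supercharges act on it as
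\begin{equation}
\lambda^\alpha\tilde\eta^{\dot\alpha}\,,\qquad\eta^\alpha\tilde\lambda^{\dot\alpha}\,,\qquad\lambda^\alpha\frac{\partial}{\partial\eta^\beta}\,,\qquad\tilde\lambda^{\dot\alpha}\frac{\partial}{\partial\tilde\eta^{\dot\beta}}\,.
\end{equation}

The first four of our supercharges form a vector, so they are a constant linear combination of $\lambda\tilde\eta$ and $\eta\tilde\lambda$. On $M_p$ they span three dimensions, since the only relation among the $\Psi_\xi$ is $\Psi_u=0$. Each of $\lambda\tilde\eta$ and $\eta\tilde\lambda$ alone spans only two, so both coefficients are non-zero. After a constant rescaling of $\eta$ and $\tilde\eta$ we therefore have $\Psi_\mu=dp_\mu\wedge$.

The fifth supercharge is a non-zero scalar, and hence a combination of $\lambda\cdot\partial_\eta$ and $\tilde\lambda\cdot\partial_{\tilde\eta}$. It anticommutes with $dp_\mu$, which forces $\Psi_5\propto\iota_V$.

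We also need the function $f$. Consider two linear maps from $M_p^*$ to $\mathbb C$: evaluation on the level-zero state with symbol $1$, and the zero-form part of $\iota_V$. Both vanish on the images of all five supercharges, and these images span a subspace of codimension one. The two maps are therefore proportional. Their ratio is invariant under the twisted Lorentz group, which acts transitively on pairs of non-zero spinors, so it is constant. Up to this constant we may take $f=\zeta$, where $\zeta$ is any one-form with $\iota_V\zeta=1$.

\paragraph{Comparing forms on the little group invariant space.}
Expand the tree superamplitude in monomials in the $dp_i$ and $\iota_{V_i}$ acting on $\zeta_1\cdots\zeta_n$. A monomial with $s$ factors $dp$ and $r$ factors $\iota_V$ gives a form of degree $n+s-r$. By \eqref{ampform} this equals $2n$, so the monomial has degree $s+r=n+2r$ in the supercharges. The leading term, of degree $n+2$, is thus the part with $r=1$, and all other terms have $r\geq2$. Equation \eqref{intro} becomes
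\begin{equation}
A_n\propto\delta^4\Big(\sum_idp_i\Big)\wedge\tilde\omega_n\wedge\Big(\sum_i\iota_{V_i}\Big)\zeta_1\cdots\zeta_n+(\text{terms with }r\geq2)\,.
\end{equation}
The operator $\iota_{V_1}\cdots\iota_{V_{n-1}}$ annihilates the terms with $r\geq2$. Applying it, and using \eqref{ampform} and \eqref{reduced}, we find on the locus of conserved momenta
\begin{equation}\label{constants}
\sum_k\pm\,C\,c_1^{\,n}\,c_2^{\,k}\;\omega_{n,k}=\tilde\omega_n\,.
\end{equation}

The constants $C,c_1,c_2$ collect the normalizations of the coupling, the symbols, $f$, $\Psi_5$, $\eta$ and $\tilde\eta$. They enter in this form because $\delta^4(\sum_i dp_i)\wedge\Omega_{n,k}$ has degree $(2(n-k),2k)$ in $(\eta,\tilde\eta)$. Equation \eqref{constants} also holds on each three-point branch, with $\tilde\omega_3=1$. Comparison with \eqref{low} gives
\begin{equation}
Cc_1^3c_2=\pm1\,,\qquad Cc_1^3c_2^2=\pm1\,,\qquad Cc_1^4c_2^2=\pm1\,.
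\end{equation}
Hence all three constants are signs. Absorbing the signs into the orientations gives \eqref{DFLM}.

\paragraph{Comparing forms on the Gram determinant surface.}
Let $\mathbf p_n$ send a configuration of four-dimensional momenta, taken modulo $SO(4)$, to its Gram matrix. Let $\mathbf h_n$ project the variety of such matrices to the chosen $3n-10$ independent Mandelstam variables. For $n\geq5$ generic momenta span $\mathbb C^4$. Those with a given Gram matrix then form a single free orbit of $O(4)$, that is, two orbits of $SO(4)$. So $\mathbf p_n$ has degree two, and \eqref{DFLM} gives
\begin{equation}
\sum_k\nu_{n,k}=(\mathbf h_n)_*(\mathbf p_n)_*\,\mathbf p_n^*\,\tilde\omega_n=2\,(\mathbf h_n)_*\,\tilde\omega_n=2\,\nu_n\,,
\end{equation}
which is \eqref{nu}.

\section{Conclusions}

We have shown that the scattering form of cubic scalar theory is the leading term of the ten-dimensional sYM superamplitude in the filtration by five anticommuting supercharges. The relation between the momentum amplituhedron and the associahedron is one case of this identity. The identity itself extends to massive states, to all colour structures and to all loop orders. It gives closed, colour-dual integrands for a family of components which is non-trivial at every loop order.

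Two limitations should be kept in mind. First, the loop-level statement concerns integrands, and the Berezin integral in \eqref{P} vanishes unless the $u_e$ span five dimensions. The leading term at loop level is therefore non-zero on the Coulomb branch and in higher dimensions, but it is zero when all momenta are massless and four-dimensional. The loop momentum amplituhedron \cite{FL} appears only at higher levels, where by \eqref{degree} the numerators depend on $v$. We have not found a closed formula for those terms. Second, like \cite{DFLM}, we have compared differential forms rather than geometries. It would be interesting to know whether the massive relation \eqref{five} comes from a positive geometry on the Coulomb branch.

\appendix
\section{Action of the Supercharges}\label{app}

The invariant bilinear form on spinors is $(\chi,\chi')=\int\chi^t\wedge\chi'$, where $t$ reverses the order of the factors in a form. Up to fixed non-zero constants, the supersymmetry with parameter $\epsilon$ sends a gluon $\varepsilon$ to the gaugino $\slashed p\slashed\varepsilon\epsilon$. It sends a gaugino $\chi$ to the gluon defined by $\varepsilon\cdot q=(\epsilon,\slashed q\chi)$ for all vectors $q$ \cite{BSS}. The anticommutator of two supercharges is proportional to $(\epsilon,\slashed p\epsilon')$. This vanishes for degree reasons when $\epsilon$ and $\epsilon'$ are four-forms.

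For $\epsilon=\iota_\xi\vol$ we obtain
\begin{align}
\Psi_\xi(b,a)&\propto\iota_\xi\iota_u\iota_b\vol+v\wedge\iota_b\iota_\xi\vol+(a\cdot\xi)\,\iota_u\vol\,,\label{susy1}\\
\Psi_\xi\chi&\propto(\chi_0\,\xi\,,\,-\iota_\xi\chi_2)\,.\label{susy2}
\end{align}
For $\xi=u$, the first expression vanishes by transversality, and the second is pure gauge by the Dirac equation. Hence $\Psi_u=0$ on $M_p$.

We now apply these formulae to the states \eqref{table}.
\begin{itemize}
\item Level zero is annihilated, by \eqref{susy2}.
\item Level one is sent to $(a\cdot\xi)\,\iota_u\vol$, which has symbol $\iota_\xi a$.
\item Level two is sent to $(0,-\iota_\xi\beta)$, which has symbol $-\iota_\xi\beta$.
\item Level three is sent to a gaugino with $\chi_0=0$ and $\chi_2=\iota_\xi(\iota_u\iota_b\vol)$. It differs from the level-two state with this symbol by a four-form solution of the Dirac equation. Such a solution has level zero.
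\item Level four is sent to a gluon with $b=c\,\xi$. Up to a gauge transformation and a state of level one, this is the level-three state with symbol $c\,\iota_u\iota_\xi\vol=-\iota_\xi(c\,\iota_u\vol)$.
\end{itemize}
The corrections in the last two cases vanish at $v=0$. All proportionality factors are non-zero and independent of $p$, so they can be absorbed into the symbols level by level. This proves \eqref{lower}.

\end{document}
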